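\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Sharp scaling for Dean--Kawasaki large deviations]{The Sharp Scaling for Large Deviations of the Dean--Kawasaki Equation with Singular Interactions}
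\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dean--Kawasaki equation on $\T^d$, $d\ge2$, with noise intensity $\eps$, ultraviolet cutoff $K\to\infty$ and interaction kernel $V$. Wu and Zhang proved a large deviation principle when $\eps K^{d+2}\to0$, under a Ladyzhenskaya--Prodi--Serrin condition on $V$ and an integrability condition on $\nabla\cdot V$. We show that the large deviation principle holds in $L^1$ if and only if $\eps K^d\to0$. We also remove the condition on $\nabla\cdot V$, both here and in the well-posedness of the skeleton and stochastic equations, and we allow the endpoint $V\in L^d(\T^d)$. The main tool is a sum of $H^{-1}$-regularized entropies, one for each dyadic level of the density, whose It\^o correction has order $\eps K^d$. As an application, we obtain the sharp scaling for two-dimensional Biot--Savart and subcritical Keller--Segel interactions.
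\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Dean--Kawasaki equation
\begin{equation}\label{DK}
d\rho=\Delta\rho\,dt-\nabla\cdot(\rho\,V*\rho)\,dt-\sqrt\eps\,\nabla\cdot(\sqrt\rho\circ dW^K),\qquad\rho(0)=\rho_0,
\end{equation}
on $Q_T=(0,T)\times\T^d$, $d\ge2$, where $W^K$ is a cylindrical Wiener process projected onto the frequencies $|k|\le K$. Its skeleton equation is the McKean--Vlasov PDE
\begin{equation}\label{SK}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\,V*\rho)-\nabla\cdot(\sqrt\rho\,g),\qquad\rho(0)=\rho_0,
\end{equation}
with $g\in L^2(Q_T;\R^d)$, and the associated rate function is
\begin{equation}\label{rate}
I(\rho)=\tfrac12\inf\big\{\|g\|_{L^2(Q_T)}^2:\ \rho\text{ is a weak solution of \eqref{SK}}\big\}.
\end{equation}
Throughout, $\rho_0\ge0$ is fixed, $\int\rho_0\log\rho_0<\infty$, and $M=\int\rho_0>0$.

Wu and Zhang \cite{WZ} work under the following two conditions.
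\begin{description}
\item[Assumption (A1)] $V\in L^{p^*}(0,T;L^p(\T^d))$, where $\frac dp+\frac2{p^*}\le1$ and $p>d$.
\item[Assumption (A2)] $\nabla\cdot V\in L^{q^*}(0,T;L^q(\T^d))$, where $\frac d{2q}+\frac1{q^*}\le1$ and $q>\frac d2$.
\end{description}
They prove that \eqref{SK} is well posed and stable, and that \eqref{DK} satisfies a large deviation principle (LDP) on $L^1(Q_T)$ when $K\to\infty$ and $\eps K^{d+2}\to0$. We replace both conditions by the following one.
\begin{description}
\item[Assumption (A)] For every $\eta>0$ one can write $V=V'+V''$ with $\|V'\|_{L^\infty(0,T;L^d)}\le\eta$ and $V''\in L^2(0,T;L^\infty(\T^d))$.
\end{description}
This follows from (A1) alone. It also holds for every $V\in C([0,T];L^d(\T^d))$. Let
\[
\cX=L^1(Q_T)\cap C([0,T];H^{-d}(\T^d)).
\]

\begin{theorem}[cf.\ Proposition \ref{p:skeleton} and Theorem \ref{t:spde}]\label{t:1}
Let $V$ satisfy (A). For every $g\in L^2(Q_T;\R^d)$, equation \eqref{SK} has a unique weak solution $\rho^g$, and $g_n\rightharpoonup g$ in $L^2$ implies $\rho^{g_n}\to\rho^g$ in $\cX$. For all $\eps>0$ and $K\in\mathbb N$, equation \eqref{DK} has a pathwise unique, probabilistically strong kinetic solution $\rho^{\eps,K}$.
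\end{theorem}

Our main result determines the scalings for which the LDP is true.

\begin{theorem}[cf.\ Propositions \ref{p:conv} and \ref{p:sharp}]\label{t:2}
Let $V$ satisfy (A), and let $K(\eps)\to\infty$ as $\eps\to0$.
\begin{enumerate}
\item If $\eps K(\eps)^d\to0$, then $\rho^{\eps,K(\eps)}$ satisfies the LDP on $\cX$, and hence on $L^1(Q_T)$, with speed $\eps^{-1}$ and good rate function \eqref{rate}.
\item If $\eps K(\eps)^d\not\to0$, then $\rho^{\eps,K(\eps)}$ satisfies no LDP on $L^1(Q_T)$ with a good rate function.
\end{enumerate}
\end{theorem}

To our knowledge, Theorem \ref{t:2} is new even for $V=0$. Part (2) concerns the strong topology used in \cite{FG23,WZ}. We make no claim about weaker topologies in that regime.

\subsection{Applications}
If $\eps^{-1}$ is read as a number of particles, then $(\eps K^d)^{-1}$ is the number of particles in a correlation cell of the noise. Theorem \ref{t:2} says that \eqref{DK} has the large deviations of macroscopic fluctuation theory in $L^1$ exactly when this number diverges, however slowly. The earlier scaling required it to be much larger than $K^2$.

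The method also applies to two-dimensional Coulomb kernels, which just fail (A). Let $-\Delta\mathcal N=\delta_0-1$ on $\T^2$ and
\begin{equation}\label{coulomb}
V=\lambda_1\nabla\mathcal N+\lambda_2\nabla^\perp\mathcal N,\qquad\lambda_1,\lambda_2\in\R,\quad\lambda_1M<8\pi.
\end{equation}
For these kernels, Ji \cite{Ji} proved well-posedness of \eqref{DK} and \eqref{SK}, and the LDP when $\eps K^4\to0$. Using the well-posedness results of that preprint, we obtain the following.

\begin{theorem}[cf.\ Section \ref{s:coulomb}]\label{t:3}
Let $d=2$, let $V$ be given by \eqref{coulomb}, and let $K(\eps)\to\infty$. Then $\rho^{\eps,K(\eps)}$ satisfies the LDP on $L^1(Q_T)$ with good rate function \eqref{rate} if and only if $\eps K(\eps)^2\to0$.
\end{theorem}

\subsection{Key ideas and technical comments}
\textbf{(1) Uniqueness.} The $L^1$ estimate of \cite{WWZ,WZ} contains $\nabla\cdot V*(\rho_1-\rho_2)$, which is the reason for (A2). We smooth the absolute value at a positive width $\delta$ and let the parabolic dissipation absorb this derivative. The difference of the drifts then enters quadratically, with a factor $\delta^{-1}$, much as in relative entropy proofs of uniqueness for McKean--Vlasov SDEs \cite{Lac}. The width has to be $\delta\rho^2$ near vacuum, because of the Stratonovich correction, and $\delta\rho$ at high density. We take $\delta$ proportional to the current distance between the two solutions.

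\textbf{(2) The scaling.} The It\^o correction of the entropy has order $\eps K^{d+2}$, so the usual bound on the Fisher information is lost in our regime. We split the entropy into dyadic levels and replace each piece by its Moreau--Yosida regularization in $H^{-1}$. This lowers the It\^o correction to order $\eps K^d$. Unlike a mollification, it also preserves the sign of the singular term $\Delta\log\rho$ in the It\^o form of \eqref{DK}. The key estimate, Lemma \ref{l:key}, controls the flux for all levels at once. High levels then give the critical integrability needed for the interaction, and low levels show that the logarithmic term disappears in the limit.

\subsection{Comments on the literature}
The kinetic theory for \eqref{DK} with $V=0$, and the approach to its large deviations through the skeleton equation, are due to Fehrman and Gess \cite{FG24,FG23}. We use their notion of solution and the doubling of variables as in \cite{CP,FG24}. Wang, Wu and Zhang \cite{WWZ} obtained probabilistically weak solutions under (A1) and pathwise uniqueness under (A1) and (A2). Coulomb kernels were treated by Ji, Sun and Wu \cite{JSW} and by Ji \cite{Ji}. The uniqueness proof of \cite{Ji} handles a logarithmic loss by Osgood's lemma, and a similar loss appears here when $d=2$. Weaker scaling conditions are known for an additive-noise approximation, in spaces of distributions \cite{MM}.

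The monotonicity of nonlinear diffusions in $H^{-1}$ is classical \cite{Bre}. Fehrman \cite{Feh} observed that an $H^{-1}$ estimate makes $\log\rho$ integrable for a fixed noise, and Proposition \ref{p:main}(c) relies on the same sign. For $d=2$ we also use a version of the energy employed by Chen and Ge \cite{CG} for stochastic vortices.

\subsection{Structure of the paper}
Section \ref{s:prelim} contains definitions and basic estimates. Section \ref{s:pde} proves a comparison estimate, with or without noise, and treats \eqref{SK}. Section \ref{s:weak} recalls the weak convergence criterion. The uniform estimates are derived in Section \ref{s:controlled}. Theorems \ref{t:2} and \ref{t:3} are proved in Sections \ref{s:ldp} and \ref{s:coulomb}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations}
Let $\T^d=\R^d/\mathbb Z^d$ and $d'=d/(d-1)$. Norms $\|\cdot\|_p$, pairings $\langle\cdot,\cdot\rangle$ and unmarked integrals refer to $\T^d$. Constants $C$ may depend on $d,T,\rho_0,V$, but not on $\eps,K$ unless we say so. A \emph{density} is a nonnegative function of mass $M$. We write $H(\rho)=\int(\rho\log\rho-\rho+1)$ and $\cI(\rho)=4\|\nabla\sqrt\rho\|_2^2$. By the Cauchy--Schwarz and Sobolev inequalities, densities satisfy
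\begin{equation}\label{sob}
\|\nabla\rho\|_1^2\le M\cI(\rho),\qquad\|\rho\|_{d'}^2\le C(1+\cI(\rho)).
\end{equation}

Let $(e_k)_{k\in\mathbb Z^d}$ be the real orthonormal Fourier basis, with $e_k,e_{-k}$ the cosine and sine of frequency $\pm k$. Let $P_K$ be the projection onto $|k|\le K$, and let $\kappa_\ell$ be the Fej\'er kernels. We have $\|\rho-\kappa_\ell*\rho\|_{H^{-d}}\to0$ uniformly over measures of mass $M$. Hence a sequence of nonnegative random elements $\rho_n$ of $\cX$ with mass $M$ is tight provided that
\begin{equation}\label{tight}
\text{each }\langle\rho_n,e_k\rangle\text{ is tight in }C([0,T]),\qquad\lim_{\ell\to\infty}\limsup_{n\to\infty}\E\|\rho_n-\kappa_\ell*\rho_n\|_{L^1(Q_T)}=0.
\end{equation}
For deterministic sequences, \eqref{tight} gives relative compactness.

\subsection{Definition of the noise}
Let $B^k$ be independent $\R^d$-valued Brownian motions on a stochastic basis satisfying the usual conditions, and let $W^K=\sum_{|k|\le K}e_kB^k$. Up to the normalization of the torus, this has the law of the noise in \cite{WZ}. Two parameters will appear:
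\[
\theta=\eps\sum_{|k|\le K}e_k^2\asymp\eps K^d,\qquad\mu=\eps\sum_{|k|\le K}|\nabla e_k|^2\asymp\theta K^2.
\]
Both are constant in $x$, and $\sum_{|k|\le K}e_k\nabla e_k=0$. Sums over $k$ in noise terms run over $|k|\le K$.

\subsection{Assumptions}
Suppose that (A1) holds with $p<\infty$. Set $h(t)=(\eta^{-d}\|V(t)\|_p^p)^{1/(p-d)}$. Then $h\in L^2(0,T)$ and $\|V\one_{|V|>h}\|_d\le\eta$, so (A) holds. The cases $p=\infty$ and $V\in C([0,T];L^d)$ are immediate. Under (A) we write $h_\eta(t)=\|V''(t)\|_\infty$. The kernels $V_\ell=\kappa_\ell*V$ satisfy (A) with the same $h_\eta$, and they satisfy (A1) and (A2) with $p=q=\infty$.

\begin{lemma}\label{l:kernel}
Assume (A), and let $\rho,\rho_1,\rho_2$ be densities of finite Fisher information.
\begin{enumerate}
\item[(a)] We have $\|V*\rho\|_\infty\le\eta\|\rho\|_{d'}+Mh_\eta$. In particular, for each $\eta>0$ there is $k_\eta\in L^1(0,T)$ with
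\begin{equation}\label{form}
\int\rho|V*\rho|^2\le\eta\|\rho\|_{d'}^2+k_\eta.
\end{equation}
\item[(b)] We have $\|\nabla\cdot(\rho V*\rho)\|_1\le C(1+h_1^2+\cI(\rho))$.
\item[(c)] With $X=\|\rho_1-\rho_2\|_1$ and $a=1+\cI(\rho_1)+\cI(\rho_2)$,
\[
\int(1+\rho_1+\rho_2)|V*(\rho_1-\rho_2)|^2\le C(a+h_1^2)X^2\log(e+X^{-1}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is H\"older's inequality. For (b), both $\nabla\rho\cdot V*\rho$ and $\rho\,V*\nabla\rho$ have $L^1$ norm at most $\|\nabla\rho\|_1(\|\rho\|_{d'}+Mh_1)$, and we use \eqref{sob}.

For (c), decompose $V$ with $\eta=1$. The part $V''$ contributes at most $Ch_1^2X^2$. The function $f=V'*(\rho_1-\rho_2)$ satisfies $\|f\|_d\le X$ and $\|f\|_\infty^2\le Ca$. If $d\ge3$, then $\int\rho_i|f|^2\le\|\rho_i\|_{d/(d-2)}X^2\le CaX^2$. If $d=2$, we argue as in the Brezis--Gallouet inequality. For $L=\sqrt a/X$,
\[
\|P_L\sqrt{\rho_i}\|_\infty^2\le Ca\sum_{|k|\le L}\frac1{a+|k|^2}\le Ca\log(e+X^{-1}),\qquad\|(1-P_L)\sqrt{\rho_i}\|_2^2\le X^2.
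\]
We pair the first bound with $\|f\|_2^2$ and the second with $\|f\|_\infty^2$.
\end{proof}

\subsection{Kinetic solution of the SPDE}
It is convenient to allow a general flux. For $\eps\ge0$ and a progressively measurable $G$ that lies in $L^2(Q_T;\R^d)$ almost surely, consider
\begin{equation}\label{gen}
d\rho=\Delta\rho\,dt-\nabla\cdot(\sqrt\rho\,G)\,dt-\sqrt\eps\,\nabla\cdot(\sqrt\rho\circ dW^K),\qquad\rho(0)=\rho_0.
\end{equation}
Its formal It\^o form has the additional drift $\frac\theta8\Delta\log\rho$.

\begin{definition}\label{d:kin}
A kinetic solution of \eqref{gen} is an adapted process of densities, with paths in $C([0,T];L^1)$ and $\int_0^T\cI(\rho)\,dt<\infty$ a.s., together with an adapted nonnegative Radon measure $q$ on $\T^d\times(0,\infty)\times[0,T]$, such that the following hold.
\begin{enumerate}
\item Almost surely $q\ge\delta_{\rho(t,x)}(d\xi)|\nabla\rho|^2dx\,dt$.
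\item For some deterministic $R_j\to\infty$, almost surely $q(\{R_j\le\xi\le R_j+1\})\to0$.
\item For all $\psi\in C^\infty(\T^d)$ and all $S$ with $S'\in C_c^\infty((0,\infty))$, almost surely for all $t$,
\begin{equation}\label{kin}
\begin{aligned}
\int\psi S(\rho)\Big|_0^t={}&-\int_0^t\!\!\int S'(\rho)\nabla\psi\cdot\Big[\Big(1+\frac\theta{8\rho}\Big)\nabla\rho-\sqrt\rho\,G\Big]
+\int_0^t\!\!\int\psi S''(\rho)\Big(\sqrt\rho\,G\cdot\nabla\rho+\frac\mu2\rho\Big)\\
&-\int_{[0,t]}\psi(x)S''(\xi)\,dq-\sqrt\eps\sum_k\int_0^t\Big(\int\psi S'(\rho)\nabla(\sqrt\rho\,e_k)\Big)\cdot dB^k.
\end{aligned}
\end{equation}
\end{enumerate}
The solution has \emph{finite energy} if $\E\int\xi^{-1}dq+\E\|G\|_{L^2(Q_T)}^2<\infty$.
\end{definition}

Integrals against $q$ are taken over all $x$ and $\xi$, and over the indicated times. By (1), $\int_0^t\cI(\rho)\le\int_{[0,t]}\xi^{-1}dq$. With $\Sigma(a)=\int_0^aS'(\xi)(2\sqrt\xi)^{-1}d\xi$ and $\tilde\Sigma(a)=\sqrt aS'(a)-\Sigma(a)$, we have
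\begin{equation}\label{sigma}
S'(\rho)\nabla(\sqrt\rho\,e_k)=\nabla(\Sigma(\rho)e_k)+\tilde\Sigma(\rho)\nabla e_k.
\end{equation}
So the stochastic integral in \eqref{kin} has a bounded integrand whenever $S'$ is bounded.

Let $\mathcal S_N=\{g:\|g\|_{L^2(Q_T)}^2\le N\}$ with the weak topology, and let $\mathcal A_N$ be the set of predictable processes that lie in $\mathcal S_N$ almost surely. The \emph{controlled equation} is \eqref{gen} with
\begin{equation}\label{ctrl}
G=\sqrt\rho\,V*\rho+P_Kg,\qquad g\in\mathcal A_N.
\end{equation}
Equation \eqref{DK} is the case $g=0$.

\subsection{A priori estimates}
Fix a smooth, nondecreasing, log-concave function $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. The distribution function of a log-concave bump is an example.

\begin{lemma}\label{l:entropy}
Assume (A). Every kinetic solution of the controlled equation satisfies \eqref{kin} for all $S$ with $S''\in C_c^\infty((0,\infty))$ and $S'(0)=0$. Moreover,
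\begin{equation}\label{ent}
\E\int\xi^{-1}dq+\E\|G\|_{L^2(Q_T)}^2\le C(1+N+\mu).
\end{equation}
\end{lemma}

\begin{proof}
The two terms of \eqref{kin} containing $G$ add up to $-\int_0^t\int\psi S'(\rho)\nabla\cdot(\sqrt\rho\,G)$. By Lemma \ref{l:kernel}(b), $\nabla\cdot(\sqrt\rho\,G)\in L^1(Q_T)$ a.s. We apply \eqref{kin} with $S'(\xi)\zeta(R_j+2-\xi)$ in place of $S'$. Property (2) and dominated convergence give the first claim.

Now take $\psi=1$ and $0\le S''\le1/\xi$. Subtracting from $S$ its tangent at $1$ and using conservation of mass, we get $\int S(\rho_0)-\int S(\rho_t)\le H(\rho_0)$. Let $\ft\le T$ be the first time at which $\int_0^t\cI(\rho)$ reaches a given level. Taking expectations and letting $S''\uparrow1/\xi$ yields
\[
\E\int_{[0,\ft]}\xi^{-1}dq\le H(\rho_0)+\frac12\E\int_0^\ft\big(\cI(\rho)+\|G\|_2^2\big)+\frac{\mu T}2.
\]
By \eqref{form} and \eqref{sob}, $\|G\|_2^2\le\frac12(1+\cI(\rho))+2k_\eta+2\|g\|_2^2$ for small $\eta$. We absorb the Fisher information and let the level tend to infinity.
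\end{proof}

The bound \eqref{ent} implies $\liminf_{R\to\infty}\E q(\{R\le\xi\le R+1\})=0$, and the products $\psi(x)S'(\xi)$ span a dense set of kinetic test functions. So for \eqref{DK}, Definition \ref{d:kin} describes the stochastic renormalized kinetic solutions of \cite[Definition 2.2]{WZ}. The identity is required there for almost every $t$. It extends to all $t$ by right continuity, once any mass of $q$ at time $T$ is discarded.

For $n\ge2$ we use the truncations
\[
\zeta_n(a)=\zeta(na)\zeta(3-a/n),\qquad Z_n(a)=1+\int_1^a\zeta_n.
\]
The function $\zeta_n$ is log-concave, and $a|\zeta_n'(a)|\le C\one_{U_n}(a)$ with $U_n=(\frac1n,\frac2n)\cup(n,2n)$. We have $Z_n(a)=a$ on $[\frac2n,n]$ and $\frac1n\le Z_n(a)\le\min(2n,a+1)$. On the support of $\zeta_n$ we have $\frac a2\le Z_n(a)\le2a$. The truncation errors are
\begin{align*}
\cE_n(t)&=\int_{[0,t]}|\zeta_n'|\,dq+\int_0^t\!\!\int|\zeta_n'(\rho)|\Big(\sqrt\rho\,|G||\nabla\rho|+\frac\mu2\rho\Big),\\
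\cE_n'(t)&=\int_0^t\!\!\int(1-\zeta_n(\rho))^2\big(\theta|\nabla\sqrt\rho|^2+\mu\rho\big).
\end{align*}
For a solution of finite energy, $\E\cE_n(T)\le\mathfrak m(U_n)$ for some finite measure $\mathfrak m$ on $(0,\infty)$. The sets $U_{2^j}$ are disjoint, so $\sum_j\E\cE_{2^j}(T)<\infty$. Therefore
\begin{equation}\label{err}
\lim_{n\to\infty}\E\big[\cE_n(T)+\cE_n'(T)\big]=0,\qquad\liminf_{n\to\infty}\,(\log n)\,\E\cE_n(T)=0.
\end{equation}
The limit $n\to\infty$ is always taken with $\eps$ and $K$ fixed.

\section{Analysis of the McKean--Vlasov PDE}\label{s:pde}

\subsection{Uniqueness of kinetic solutions}
We allow $\eps\ge0$ in this subsection, so that the results apply to both \eqref{DK} and \eqref{SK}.

\begin{proposition}\label{p:comp}
Let $\rho_1,\rho_2$ be kinetic solutions of \eqref{gen} of finite energy, driven by the same noise, with $G_i=\sqrt{\rho_i}\,b_i+g$. Assume that $\E\int_0^T(\|b_i\|_\infty^2+\|g\|_2^2)<\infty$, and put $X_t=\|\rho_1(t)-\rho_2(t)\|_1$. For $0<\delta\le\frac12$ and stopping times $\fs\le\ft\le T$,
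\begin{align*}
\E X_\ft\le\E X_\fs+2M\delta&+C\delta\,\E\int_\fs^\ft\Big(\mu+\|g\|_2^2+\sum_{i=1}^2\big(\|b_i\|_\infty^2+\theta\cI(\rho_i)\big)\Big)\\
&+\frac C\delta\,\E\int_\fs^\ft\!\!\int(1+\rho_1+\rho_2)|b_1-b_2|^2.
\end{align*}
\end{proposition}

\begin{proof}
\emph{Step 1: a convex approximation of the distance.}
Let $\phi$ be smooth, even and convex, with $\phi(r)=|r|$ for $|r|\ge1$. Let $\omega(s)=s^2/(1+s)$. For $u_1,u_2>0$ put
\[
s=u_1+u_2,\qquad w=u_1-u_2,\qquad r=\frac w{\delta\omega(s)},\qquad\Phi(u_1,u_2)=\delta\omega(s)\phi(r).
\]
Subscripts on $\Phi$ denote partial derivatives. We have $|w|\le\Phi\le|w|+\delta s$ and $|\Phi_i|\le2$. The Hessian form $\cQ(v)=\sum_{i,j}\Phi_{ij}v_i\cdot v_j$ equals
\[
\frac{\phi''(r)}{\delta\omega}\big|v_1-v_2-r\delta\omega'(v_1+v_2)\big|^2+\delta\omega''\big(\phi(r)-r\phi'(r)\big)|v_1+v_2|^2.
\]
It is nonnegative, and it vanishes outside the band $|w|<\delta\omega(s)$. In the band, $u_1,u_2\in[s/4,3s/4]$. Since $(\omega')^2/\omega+\omega''\le C/(1+s)$,
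\begin{equation}\label{hess}
\cQ(v)\le C\Big(\frac{|v_1-v_2|^2}{\delta\omega(s)}+\delta\frac{|v_1|^2+|v_2|^2}{1+s}\Big),\qquad|\Phi_{12}|\le\frac C{\delta\omega(s)}.
\end{equation}

\emph{Step 2: doubling of variables.}
Let $u_i=Z_n(\rho_i)$, $z_i=\zeta_n(\rho_i)$ and $\Psi(a_1,a_2)=\Phi(Z_n(a_1),Z_n(a_2))$. Write $J_i=\sqrt{\rho_i}\,G_i$ and $A_i=(1+\frac\theta{8\rho_i})\nabla\rho_i-J_i$. Consider
\[
\iint\kappa_\ell(x-y)\Psi(\rho_1(x),\rho_2(y))\,dx\,dy.
\]
If $\Phi$ is replaced by a polynomial, this is a finite sum of products of two semimartingales of the form \eqref{kin}. We apply It\^o's product rule, take expectations, and then approximate $\Phi$ by polynomials in $C^2([\frac1n,2n]^2)$. We also use $\nabla_x\kappa_\ell=-\nabla_y\kappa_\ell$ to integrate by parts. The expected increment over $(\fs,\ft]$ is then the expected integral, against $\kappa_\ell(x-y)$, of
\[
-\Psi_{12}(A_1\cdot\nabla\rho_2+A_2\cdot\nabla\rho_1)+\eps\Psi_{12}\sum_k\nabla(\sqrt{\rho_1}e_k)\cdot\nabla(\sqrt{\rho_2}e_k)+\sum_i\Psi_{ii}\Big(J_i\cdot\nabla\rho_i+\frac\mu2\rho_i\Big),
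\]
minus the expectations of $\int_{(\fs,\ft]}\int\kappa_\ell(x-y)\Psi_{11}(\xi,\rho_2(y))\,dy\,dq_1$ and of the symmetric term. Here quantities with index $1$ are evaluated at $x$, and those with index $2$ at $y$.

We have $\Psi_{ii}=\Phi_{ii}\zeta_n^2+\Phi_i\zeta_n'$. The second summand contributes at most $2\E\cE_n^i(T)$, where $\cE_n^i$ is the truncation error of $\rho_i$. The first is nonnegative, so in its contribution we may replace $q_i$ by its lower bound. Each remaining integrand is a bounded continuous function of $(x,y,\rho_1(x),\rho_2(y))$, multiplied by an $L^1$ function of one variable or by a product of $L^2$ functions of $x$ and of $y$. We can therefore let $\ell\to\infty$. The limiting integrand is
\[
-\cQ(\nabla u)+\sum_{i,j}\Phi_{ij}z_iJ_i\cdot\nabla u_j+\frac\mu2\cQ(z\sqrt\rho)-\Theta,
\qquad
\Theta=\frac\theta8\Phi_{12}z_1z_2\big(\rho_1^{-1/2}-\rho_2^{-1/2}\big)^2\nabla\rho_1\cdot\nabla\rho_2,
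\]
where $z\sqrt\rho$ stands for the pair $(z_1\sqrt{\rho_1},z_2\sqrt{\rho_2})$, and similarly below. The first two terms add up to at most $\frac14\cQ(zJ)$. Hence
\begin{equation}\label{doubled}
\E\int\Phi(u_1,u_2)\Big|_\fs^\ft\le\E\int_\fs^\ft\!\!\int\Big(\cQ(z\rho b)+(|g|^2+\mu)\cQ(z\sqrt\rho)+|\Theta|\Big)+2\E\big[\cE_n^1(T)+\cE_n^2(T)\big].
\end{equation}

\emph{Step 3: removal of the truncation.}
By log-concavity, the mean of $\zeta_n$ between $\rho_1$ and $\rho_2$ is at least $\sqrt{z_1z_2}$. Thus $z_1z_2(\rho_1-\rho_2)^2\le w^2$. Where $\Theta\ne0$, both $\rho_i$ are comparable to $s$, so
\[
|\Theta|\le C\theta\frac{w^2}{\delta\omega(s)s^2}|\nabla\sqrt{\rho_1}||\nabla\sqrt{\rho_2}|\le C\theta\delta|\nabla\sqrt{\rho_1}||\nabla\sqrt{\rho_2}|.
\]
Next, $|(a\zeta_n^2)'|\le C\zeta_n$ gives $(z_1\sqrt{\rho_1}-z_2\sqrt{\rho_2})^2\le|z_1^2\rho_1-z_2^2\rho_2|\le C|w|$. So \eqref{hess} gives, uniformly in $n$,
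\[
\cQ(z\sqrt\rho)\le C,\qquad\cQ(z\rho b)\le C\delta^{-1}(1+\rho_1+\rho_2)(|b_1|^2+|b_2|^2).
\]
These bounds allow dominated convergence. At a point where $\rho_1\rho_2=0$, both forms vanish for large $n$. At any other point, $z_i=1$ and $u_i=\rho_i$ for large $n$. There we use $(\sqrt{\rho_1}-\sqrt{\rho_2})^2\le w^2/s$ and $|\rho_1b_1-\rho_2b_2|\le|w||b_1|+s|b_1-b_2|$ in \eqref{hess} to get
\[
\cQ(\sqrt\rho)\le C\delta,\qquad\cQ(\rho b)\le C\delta s(|b_1|^2+|b_2|^2)+C\delta^{-1}(1+s)|b_1-b_2|^2.
\]
Letting $n\to\infty$ in \eqref{doubled} and using \eqref{err} proves the claim.
\end{proof}

\begin{proposition}\label{p:uniq}
Assume (A). In the setting of Proposition \ref{p:comp}, let
\[
\alpha=1+h_1^2+\|g\|_2^2+\sum_i\big(\|b_i\|_\infty^2+\cI(\rho_i)\big),\qquad\iota=\sum_i\E\int_0^T\|b_i-V*\rho_i\|_\infty^2.
\]
Fix $\eps,K,R$ and $\lambda\in(0,1)$. Then $\PP(\sup_tX_t\ge\lambda)\to0$ as $\iota\to0$, uniformly over pairs with $\E\int_0^T\alpha\le R$. In particular, $\rho_1=\rho_2$ if $b_i=V*\rho_i$ for $i=1,2$.
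\end{proposition}

\begin{proof}
Constants here may depend on $\eps$ and $K$. Let $p=\PP(\sup_tX_t\ge\lambda)$ and $A\ge2$. Put $\lambda_j=\lambda A^{-j}$, $l_j=\log(e+\lambda_j^{-1})$ and $\ft_j=T\wedge\inf\{t:X_t\ge\lambda_j\}$. Since $X$ is continuous and $X_0=0$, we have $X\le\lambda_j$ on $[0,\ft_j]$ and $\E X_{\ft_j}\ge\lambda_jp$. Apply Proposition \ref{p:comp} on $[\ft_{j+1},\ft_j]$ with $\delta=\lambda_{j+1}$, use Lemma \ref{l:kernel}(c), and divide by $\lambda_j$. This gives
\[
p\le\frac{1+2M}A+CA\,l_j\,\E\int_{\ft_{j+1}}^{\ft_j}\alpha+\frac{C\iota}{\lambda_{j+1}^2}.
\]
The time intervals do not overlap. So for every $m$ there is $j\le m$ with $l_j\E\int_{\ft_{j+1}}^{\ft_j}\alpha\le R/\sum_{i\le m}l_i^{-1}$, and
\[
p\le\frac{1+2M}A+\frac{CAR}{\sum_{i\le m}l_i^{-1}}+\frac{C\iota}{\lambda_{m+1}^2}.
\]
The series $\sum l_i^{-1}$ diverges. We let $\iota\to0$, then $m\to\infty$, and finally $A\to\infty$.
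\end{proof}

\subsection{Weak solutions are kinetic solutions}
For $\psi\in C^\infty(\T^d)$, define the residual
\[
\cR_\psi[\rho,G](t)=\langle\rho_t-\rho_0,\psi\rangle-\int_0^t\langle\rho,\Delta\psi\rangle-\int_0^t\langle\sqrt\rho\,G,\nabla\psi\rangle.
\]
As in \cite{WZ}, a \emph{weak solution} of \eqref{SK} is a nonnegative $\rho\in\cX$ with $\int_0^T\cI(\rho)<\infty$ and $\cR_\psi[\rho,\sqrt\rho\,V*\rho+g]=0$ for all $\psi$. The following lemma is a version of the equivalence results in \cite{FG23,WZ}. We need it without assuming finite Fisher information.

\begin{lemma}\label{l:linear}
Let $0\le\rho\in\cX$ and $G\in L^2(Q_T)$ satisfy $\cR_\psi[\rho,G]=0$ for all $\psi$. Then
\begin{equation}\label{detent}
H(\rho_t)+\frac12\int_0^t\cI(\rho)\le H(\rho_0)+\frac12\int_0^t\|G\|_2^2\qquad\text{for all }t.
\end{equation}
Moreover, $\rho$ is a kinetic solution of \eqref{gen} with $\eps=0$, and it has finite energy.
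\end{lemma}

\begin{proof}
We may assume that $G=0$ where $\rho=0$. Let $p_\nu$ be the heat kernel, $\rho^\nu=p_\nu*\rho>0$ and $G^\nu=p_\nu*(\sqrt\rho\,G)/\sqrt{\rho^\nu}$. By Cauchy--Schwarz, $|G^\nu|^2\le p_\nu*|G|^2$. It follows that $G^\nu\to G$ in measure as $\nu\to0$, and then in $L^2(Q_T)$. The function $\rho^\nu$ is smooth in $x$ and solves $\partial_t\rho^\nu=\Delta\rho^\nu-\nabla\cdot(\sqrt{\rho^\nu}G^\nu)$. Testing with $\log\rho^\nu$ and using lower semicontinuity gives \eqref{detent}.

The same convergence argument, with $2\nabla\sqrt\rho$ in place of $G$, shows that $\nabla\sqrt{\rho^\nu}\to\nabla\sqrt\rho$ in $L^2(Q_T)$. So the chain rule for $\rho^\nu$ passes to the limit and gives \eqref{kin} with $q=\delta_\rho|\nabla\rho|^2$. This measure satisfies $\int\xi^{-1}dq<\infty$, which implies property (2). By \eqref{kin}, both $Z_n(\rho)$ and $Z_n(\rho)^2$ are weakly continuous in time, so $Z_n(\rho)\in C([0,T];L^2)$. Finally, \eqref{detent} shows that $Z_n(\rho_t)\to\rho_t$ in $L^1$, uniformly in $t$.
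\end{proof}

\subsection{Existence and stability of weak solutions}

\begin{lemma}\label{l:closure}
Let $V_n\to V$ in $L^1(Q_T)$, $g_n\rightharpoonup g$ in $L^2(Q_T)$ and $\rho_n\to\rho$ in $\cX$, where $\rho_n\ge0$ has mass $M$. Suppose that $G_n=\sqrt{\rho_n}\,V_n*\rho_n+g_n$ is bounded in $L^2(Q_T)$, and that $\cR_{e_k}[\rho_n,G_n](t)\to0$ for all $k$ and $t$. Then $\rho$ is a weak solution of \eqref{SK}.
\end{lemma}

\begin{proof}
We have $\sqrt{\rho_n}\to\sqrt\rho$ in $L^2(Q_T)$ and $V_n*\rho_n\to V*\rho$ in $L^1(Q_T)$. So $\sqrt{\rho_n}\,V_n*\rho_n$ converges in measure. Being bounded in $L^2$, it converges weakly there. Hence $G_n\rightharpoonup G=\sqrt\rho\,V*\rho+g$ and $\cR_\psi[\rho,G]=0$. Lemma \ref{l:linear} gives $\int_0^T\cI(\rho)<\infty$.
\end{proof}

\begin{proposition}\label{p:skeleton}
Under (A), equation \eqref{SK} has a unique weak solution $\rho^g$, and $g\mapsto\rho^g$ is continuous from $\mathcal S_N$ to $\cX$ for every $N$.
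\end{proposition}

\begin{proof}
Uniqueness follows from Lemmas \ref{l:kernel}(a) and \ref{l:linear} and Proposition \ref{p:uniq}. Consider all weak solutions with control in $\mathcal S_N$ and kernel $V$ or $V_\ell$. By \eqref{detent}, \eqref{form} and \eqref{sob}, they satisfy
\[
\int_0^T\big(\cI(\rho)+\|G\|_2^2\big)\le C(1+N).
\]
Thus $\nabla\rho$ is bounded in $L^1(Q_T)$ and the Fourier coefficients are equicontinuous. By \eqref{tight}, this set of solutions is relatively compact in $\cX$. The kernels $V_\ell$ satisfy (A1) and (A2), so they admit weak solutions by \cite[Theorem 1.1]{WZ}. Lemma \ref{l:closure} now gives existence for $V$. Together with uniqueness, it also gives continuity.
\end{proof}

\section{Large deviations and the weak convergence approach}\label{s:weak}

A family $Y^\eps$ in a Polish space $E$ satisfies the LDP with speed $\eps^{-1}$ and rate function $I$ if, for all Borel sets $A$,
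\[
-\inf_{A^\circ}I\le\liminf_{\eps\to0}\eps\log\PP(Y^\eps\in A)\le\limsup_{\eps\to0}\eps\log\PP(Y^\eps\in A)\le-\inf_{\bar A}I.
\]
The rate function is good if its sublevel sets are compact. We write $B=(B^k)_k$ and identify $g$ with $(\langle g,e_k\rangle)_k$. We use the following criterion from \cite{BD}; see also \cite[Theorem 6]{BDM}.

\begin{theorem}\label{t:BD}
Let $\mathcal G^\eps$ and $g\mapsto\rho^g$ be measurable maps with values in $E$. Suppose that the following hold for every $N$.
\begin{enumerate}
\item[(a)] If $g^\eps\in\mathcal A_N$ converges in law in $\mathcal S_N$ to $g$, then $\mathcal G^\eps(B+\eps^{-1/2}\int_0^\cdot g^\eps)$ converges in law to $\rho^g$.
\item[(b)] The set $\{\rho^g:g\in\mathcal S_N\}$ is compact in $E$.
\end{enumerate}
Then $\mathcal G^\eps(B)$ satisfies the LDP with good rate function $I(\rho)=\frac12\inf\{\|g\|_{L^2(Q_T)}^2:\rho=\rho^g\}$.
\end{theorem}

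For $E=\cX$, condition (b) follows from Proposition \ref{p:skeleton}. It remains to construct $\mathcal G^\eps$ and to verify (a).

\section{The stochastic controlled equation}\label{s:controlled}

\subsection{Well-posedness}

\begin{theorem}\label{t:spde}
Assume (A), and fix $\eps>0$ and $K$. Equation \eqref{DK} has a pathwise unique kinetic solution, and it is a measurable function $\mathcal G^\eps(B)$ of the noise. For $g\in\mathcal A_N$, the process $\mathcal G^\eps(B+\eps^{-1/2}\int_0^\cdot g)$ is the unique kinetic solution of the controlled equation.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{l:entropy} and Proposition \ref{p:uniq}. Under (A1) and (A2), equation \eqref{DK} has a probabilistically strong kinetic solution by \cite[Theorem 1.2]{WWZ}; see also \cite[Theorem 2.3]{WZ}. Let $(\rho^\ell,q^\ell)$ be this solution for the kernel $V_\ell$, and let $b^\ell=V_\ell*\rho^\ell$. The bound \eqref{ent} is uniform in $\ell$. For every $\eta>0$,
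\[
\|(V_\ell-V)*\rho^\ell\|_\infty\le3\eta\|\rho^\ell\|_{d'}+2Mh_\eta\one_{\{\|\kappa_\ell*V''-V''\|_d>\eta\}}.
\]
Hence $\E\int_0^T\|b^\ell-V*\rho^\ell\|_\infty^2\to0$. By Proposition \ref{p:uniq}, $\rho^\ell$ converges in probability in $C([0,T];L^1)$ to some $\rho$. The limit is adapted to the noise, and $\E\int_0^T\cI(\rho)<\infty$. Also $b^\ell\to b=V*\rho$ in $L^2(\Omega\times Q_T)$, since $V\in L^2(Q_T)$.

Let $S$ be as in Lemma \ref{l:entropy}. We claim that every term of \eqref{kin} not containing $q^\ell$ converges in probability, uniformly in $t$. For the diffusion and noise terms, integrate by parts and use \eqref{sigma}. The flux $S'(\rho^\ell)\rho^\ell b^\ell$ converges in measure, and it is uniformly integrable because $\sqrt{\rho^\ell}$ converges and $\sqrt{\rho^\ell}\,b^\ell$ is bounded in $L^2(\Omega\times Q_T)$. The remaining drift term is $\int_0^t\int\psi\,b^\ell\cdot\nabla f(\rho^\ell)$ with $f'(\xi)=\xi S''(\xi)$. Here $\nabla f(\rho^\ell)$ is bounded in $L^2(\Omega\times Q_T)$, so we may replace $b^\ell$ by a spatial mollification of $b$ and integrate by parts. This proves the claim.

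Consequently $\int_{[0,t]}\psi S''dq^\ell$ also converges, and $S''\in C_c^\infty((0,\infty))$ is arbitrary. Along a subsequence, the nonnegative measures $q^\ell$ thus converge vaguely, almost surely, to an adapted measure $q$ for which \eqref{kin} holds. Property (1) follows from the lower semicontinuity of $\int_0^T\int\psi|\nabla f(\rho)|^2$ for $\psi=\psi(t,x)\ge0$ and $f'\in C_c^\infty((0,\infty))$. Fatou's lemma gives $\E\int\xi^{-1}dq<\infty$, and hence property (2).

All requirements of Definition \ref{d:kin} are almost sure statements. The last assertion therefore follows from Girsanov's theorem.
\end{proof}

\subsection{Regularized entropies}\label{ss:relaxed}
In this subsection and the next, $\rho$ is any kinetic solution of \eqref{gen} of finite energy. No kernel appears, and constants depend only on $d,T,\rho_0$.

Let $\Lambda,\tau>0$, and let $\beta\in C^\infty([0,\infty))$ satisfy $\beta(0)=0$ and $0<\beta'\le1/\Lambda$. Put $\mathcal B(s)=\int_0^s\beta$. If $0<a\le u\le a'<\infty$, the monotone elliptic equation
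\begin{equation}\label{resolvent}
\sigma-\tau\Delta\varphi=u,\qquad\varphi=\beta(\sigma),
\end{equation}
has a unique solution with $\varphi=\varphi[u]\in H^2(\T^d)$ and $a\le\sigma\le a'$. It is nondecreasing in $u$ by the comparison principle, and $\int\sigma=\int u$. Define
\[
F(u)=\int\mathcal B(\sigma)+\frac\tau2\|\nabla\varphi\|_2^2=\max_\psi\int\Big(u\psi-\mathcal B^*(\psi)-\frac\tau2|\nabla\psi|^2\Big).
\]
Here $\mathcal B^*$ is the Legendre transform. The maximum is over $\psi\in H^1$ with values in the range of $\beta$, and it is attained at $\varphi$. In particular $\int\mathcal B(\sigma)\le F(u)\le\int\mathcal B(u)$.

Since $(\mathcal B^*)''\ge\Lambda$ on the range of $\beta$, the maximized functional is at most $F(u)-\frac12\langle\psi-\varphi,(\Lambda-\tau\Delta)(\psi-\varphi)\rangle$. So $u\mapsto\varphi[u]$ is Lipschitz from $L^2$ to $H^1$, and
\begin{equation}\label{semiconcave}
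F(u+f)\le F(u)+\langle\varphi[u],f\rangle+\tfrac12\|f\|_*^2,\qquad\|f\|_*^2=\langle f,(\Lambda-\tau\Delta)^{-1}f\rangle.
\end{equation}

From now on $u=Z_n(\rho)$. Define $L_n$ on the range of $Z_n$ by $L_n(Z_n(a))=\int_1^a\zeta_n(\xi)\xi^{-1}d\xi$. This function is increasing and Lipschitz, and it equals $\log$ on $[\frac2n,n]$. We introduce the nonnegative dissipations
\[
D=\int\beta'(\sigma)|\nabla\sigma|^2+\frac1\tau\|u-\sigma\|_2^2,\qquad\tilde D=\frac1\tau\int(u-\sigma)\big(L_n(u)-L_n(\sigma)\big).
\]
Since $\tau\Delta\varphi=\sigma-u$ and $\int L_n(\sigma)\Delta\varphi\le0$,
\begin{equation}\label{sign}
\int u\,\Delta\varphi=-D,\qquad\int L_n(u)\,\Delta\varphi\le-\tilde D.
\end{equation}

\begin{lemma}\label{l:ito}
Let $\bar\varphi_n$ be an upper bound for $\|\varphi[v]\|_\infty$ over all $v$ with $\frac1n\le v\le2n$ and $\int v\le M+1$. There is a martingale $\mathcal M$ with $\mathcal M_0=0$ such that, for all $t$,
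\[
F(u_t)+\int_0^t\Big(D+\frac\theta8\tilde D\Big)\le F(u_0)+\int_0^t\!\!\int\zeta_n(\rho)\sqrt\rho\,G\cdot\nabla\varphi+\frac{\theta Mt}\tau+\bar\varphi_n\cE_n(t)+\frac{\cE_n'(t)}\Lambda+\mathcal M_t.
\]
\end{lemma}

\begin{proof}
By \eqref{kin} with $S=Z_n$, the process $v=\kappa_\ell*u$ is a continuous finite-dimensional semimartingale. Summing \eqref{semiconcave} along partitions of $[0,t]$ gives
\[
F(v_t)\le F(v_0)+\int_0^t\langle\kappa_\ell*\varphi[v],du\rangle+\frac\eps2\int_0^t\sum_k\sum_{i=1}^d\|\zeta_n(\rho)\partial_i(\sqrt\rho\,e_k)\|_*^2,
\]
where we used that convolution with $\kappa_\ell$ contracts $\|\cdot\|_*$. We have $\sum_i\|\partial_if\|_*^2\le\|f\|_2^2/\tau$ and $\|f\|_*^2\le\|f\|_2^2/\Lambda$. Writing $\zeta_n=1-(1-\zeta_n)$, we bound the last term by $\theta Mt/\tau+\cE_n'(t)/\Lambda$. The terms of $du$ containing $\zeta_n'$ contribute at most $\bar\varphi_n\cE_n(t)$. The rest of its drift is
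\[
\Delta\Big(u+\frac\theta8L_n(u)\Big)-\nabla\cdot\big(\zeta_n(\rho)\sqrt\rho\,G\big)\in L^2(0,T;H^{-1}).
\]
As $\ell\to\infty$, $\kappa_\ell*\varphi[v]$ converges to $\varphi[u]$ in $H^1$, boundedly, at every time. We pass to the limit and use \eqref{sign}.
\end{proof}

Let $\cJ\subset\mathbb Z$ be finite, $\tau>0$ and $\gamma\in\{\frac13,1\}$. For $j\in\cJ$ we apply the construction with
\begin{equation}\label{levels}
\Lambda_j=2^j,\qquad\beta_j(s)=\frac s{2^j+s},\qquad\tau_j=\tau2^{\gamma j},
\end{equation}
and write $F_j,\sigma_j,\varphi_j,D_j,\tilde D_j$ for the resulting objects. Note that $0<\varphi_j<1$ and $\mathcal B_j(s)=s-2^j\log(1+2^{-j}s)$.

\begin{lemma}\label{l:key}
With a constant depending only on $d$,
\[
\int u\Big(\sum_{j\in\cJ}|\nabla\varphi_j|\Big)^2\le C\sum_{j\in\cJ}D_j.
\]
\end{lemma}

\begin{proof}
At a given point, let $\cJ_1=\{j\in\cJ:u\le2\sigma_j\}$ and $\cJ_2=\cJ\setminus\cJ_1$. Since $\beta_j'$ is decreasing,
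\[
\sum_{j\in\cJ_1}u\beta_j'(\sigma_j)\le\sum_{j\in\mathbb Z}\frac{2^ju}{(2^j+u/2)^2}\le C.
\]
By Cauchy--Schwarz, $u(\sum_{\cJ_1}|\nabla\varphi_j|)^2\le C\sum_j\beta_j'(\sigma_j)|\nabla\sigma_j|^2$.

If $\cJ_2$ is nonempty, let $i=\min\cJ_2$ and $\Xi=\sum_{j\in\cJ}\tau_j|\nabla\varphi_j|^4$. Then $|\nabla\varphi_j|\le(\Xi/\tau_j)^{1/4}$. The $\tau_j$ grow geometrically and $u\le2(u-\sigma_i)$, so
\[
u\Big(\sum_{j\in\cJ_2}|\nabla\varphi_j|\Big)^2\le C\frac u{\sqrt{\tau_i}}\sqrt\Xi\le C\sum_{j\in\cJ}\frac{(u-\sigma_j)^2}{\tau_j}+C\Xi.
\]
The Gagliardo--Nirenberg inequality $\|\nabla\varphi\|_4^2\le C\|\varphi\|_\infty\|\Delta\varphi\|_2$ gives $\int\Xi\le C\sum_j\tau_j\|\Delta\varphi_j\|_2^2\le C\sum_jD_j$.
\end{proof}

\subsection{Estimates uniform in the cutoff}\label{ss:uniform}

\begin{proposition}\label{p:main}
Let $\rho$ be a kinetic solution of \eqref{gen} of finite energy, with $0<\theta\le1$. Put $\Gamma=1+\E\|G\|_{L^2(Q_T)}^2$. The following hold regardless of the size of $\mu$.
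\begin{enumerate}
\item[(a)] $\E\int_0^T\|\rho\|_{d'}^2\le C\Gamma$.
\item[(b)] $\E\|\log(1+\rho(\cdot,\cdot+y))-\log(1+\rho)\|_{L^2(Q_T)}^2\le C\Gamma(|y|^2+\theta)$ for all $y$.
\item[(c)] If $\theta\to0$ and $\Gamma$ stays bounded, then $\theta\|\log\rho\|_{L^1(Q_T)}\to0$ in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: summation over the levels.}
Take a family \eqref{levels} with $\theta\sum_j\tau_j^{-1}\le5$, and set
\[
Y_t=\sum_{j\in\cJ,\,j\ge0}F_j(u_t)+\int_0^t\sum_{j\in\cJ}\Big(\frac12D_j+\frac\theta8\tilde D_j\Big)\ge0.
\]
We sum Lemma \ref{l:ito} over $j$, with $\bar\varphi_n=1$. Since $\zeta_n(\rho)^2\rho\le2u$, Lemma \ref{l:key} bounds the total flux term by $\int_0^t(\frac12\sum_jD_j+C\|G\|_2^2)$. Since $\sum_{j\ge0}\mathcal B_j(s)\le Cs\log(2+s)$, we have $\sum_{j\ge0}F_j(u_0)\le C$.

For the negative levels, let $m_t=\int u_t\le M+1$. The path of $\rho$ is compact in $L^1$, so $\E\sup_t|m_t-M|\to0$ as $n\to\infty$. Jensen's inequality gives $m_t-2^j\log(1+2^{-j}m_t)\le F_j(u_t)\le m_t$. Therefore
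\[
\sum_{j\in\cJ,\,j<0}\big(F_j(u_0)-F_j(u_t)\big)\le C+|\cJ|\,|m_0-m_t|.
\]
Altogether $Y\le A+\mathcal M$, where $\mathcal M$ is a martingale starting at zero and $A$ is adapted and nondecreasing. By \eqref{err}, $\limsup_n\E A_T\le C\Gamma$. Taking expectations, and applying Doob's inequality to the nonnegative submartingale $A+\mathcal M$, we get
\begin{equation}\label{master}
\limsup_{n\to\infty}\E Y_T\le C\Gamma,\qquad\limsup_{n\to\infty}\PP\Big(\sup_tY_t>R\Big)\le\frac{C\Gamma}R.
\end{equation}
The constant does not depend on $\cJ$.

\emph{Step 2: proof of (a) for $d\ge3$.}
Take $\cJ=\{0,\dots,J\}$ and $\tau_j=2^{j/3}$. The function $v=\min\{(2^{-j}\sigma_j-1)_+,1\}$ satisfies $|\{v>0\}|\le(M+1)2^{-j}$ and $\|\nabla v\|_2^2\le9\cdot2^{-j}D_j$. By the H\"older and Sobolev inequalities,
\[
|\{\sigma_j\ge2^{j+1}\}|\le\|v\|_2^2\le C|\{v>0\}|^{2/d}\|v\|_{H^1}^2\le C2^{-j(1+2/d)}(1+D_j).
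\]
Also $|\{u-\sigma_j>2^j\}|\le4^{-j}\tau_jD_j\le2^{-j(1+2/d)}D_j$, because $d\ge3$. For large $n$, the sets $\{u>3\cdot2^j\}$ and $\{\rho>3\cdot2^j\}$ coincide for all $j\in\cJ$. We use \eqref{master} and let $J\to\infty$ to obtain
\[
\E\int_0^T\Upsilon\le C\Gamma,\qquad\Upsilon=1+\sup_{j\ge0}2^{j(1+2/d)}|\{\rho>3\cdot2^j\}|.
\]
Since $d'<1+2/d$, the layer cake formula gives $\int\rho^{d'}\le C\lambda^{d'-1}(1+\Upsilon\lambda^{-2/d})$ for $\lambda\ge3$. The choice $\lambda=3\Upsilon^{d/2}$ yields $\|\rho\|_{d'}^2\le C\Upsilon$.

\emph{Step 3: proof of (a) for $d=2$.}
Here we use Lemma \ref{l:ito} with $\beta(s)=s$ and $\Lambda=\tau=1$. Then $\varphi=\mathcal K*u$ and $F(u)=\frac12\int u\varphi$, where the Green function $\mathcal K$ of $1-\Delta$ satisfies $0<\mathcal K(x)\le C+\frac1{2\pi}\log\frac1{|x|}$. Splitting the convolution at $|x|=1/n$ shows that we may take $\bar\varphi_n=C\log n$. The inequality $ab\le a\log(1+a)+e^b$ and the integrability of $e^{\mathcal K}$ give $F(u_0)\le C$. By Plancherel's theorem, $D\ge\frac12\|u\|_2^2-C$. By the Hardy--Littlewood--Sobolev inequality,
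\[
\int u|\nabla\varphi|^2\le\|u\|_2\|\nabla\varphi\|_4^2\le C\|u\|_2\|u\|_{4/3}^2\le C\|u\|_1\|u\|_2^2.
\]
So the flux term is at most $\int_0^t(\frac14\|u\|_2^2+C\|G\|_2^2)$, and
\[
\E\int_0^T\|u\|_2^2\le C\Gamma+C(\log n)\E\cE_n(T)+C\E\cE_n'(T).
\]
We conclude by \eqref{err} and Fatou's lemma.

\emph{Step 4: proof of (b).}
Take $\cJ=\{0\}$ and $\tau_0=\theta$, so that $D_0=\|\nabla\log(1+\sigma_0)\|_2^2+\theta^{-1}\|u-\sigma_0\|_2^2$. Then
\[
\|\log(1+u(\cdot+y))-\log(1+u)\|_2^2\le C(|y|^2+\theta)D_0.
\]
Now use \eqref{master} and Fatou's lemma.

\emph{Step 5: proof of (c).}
Take $J=\lfloor\log_2(1/\theta)\rfloor$, $\cJ=\{-J,\dots,J\}$ and $\tau_j=2^j$. With $s_j=2^{-j}\sigma_j$, equation \eqref{resolvent} becomes
\[
s_j-\Delta\varphi_j=2^{-j}u,\qquad\varphi_j=\frac{s_j}{1+s_j}.
\]
By comparison, $\varphi_j$ is nonincreasing in $j$. The function $v=\varphi_j-\frac12\varphi_j^2$ satisfies $\Delta v\le(1-\varphi_j)s_j=\varphi_j\le2v$. The Green function of $2-\Delta$ on $\T^d$ is bounded below by a positive constant, so
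\begin{equation}\label{harnack}
\inf\varphi_j\ge c\int\varphi_j,\qquad c=c(d)>0.
\end{equation}

Fix $R\ge1$, let $J_R=\lceil4R/M\rceil$, and let $\theta$ be so small that $J\ge J_R$. Consider the event
\[
\Omega_n=\Big\{\sup_tY_t\le R,\ \inf_tm_t\ge M/2\Big\}.
\]
On this event, for each $t$ there is $i\in\{0,\dots,J_R\}$ with $F_i(u_t)\le m_t/2$. The inequality $\log(1+s)\le s/\sqrt{1+s}$ and Cauchy--Schwarz give
\[
F_i(u_t)\ge m_t-2^i\int\log(1+s_i)\ge m_t-\Big(2^im_t\int\varphi_i\Big)^{1/2}.
\]
Hence $\int\varphi_i\ge2^{-J_R-3}M$. By \eqref{harnack} and monotonicity in $j$, there is $c_R\in(0,1)$, depending only on $R,M,d$, such that on $\Omega_n$
\[
\sigma_j\ge2^j\varphi_j\ge c_R2^j\quad\text{on }Q_T,\qquad-J\le j\le0.
\]
Put $a=c_R2^{-J-1}$ and let $n\ge2/a$. Where $u<a$, we have $\sigma_j-u\ge c_R\tau_j/2$ and $L_n(\sigma_j)\ge\log a$. So each of these $J+1$ levels satisfies
\[
\tilde D_j\ge\frac{c_R}2\int\big(\log a-L_n(u)\big)_+\quad\text{on }\Omega_n.
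\]
As $n\to\infty$, the integrand increases to $\log_+(a/\rho)$. By \eqref{master} and Markov's inequality, for every $\lambda>0$,
\[
\PP\Big(\theta\int_0^T\!\!\int\log_+\frac a\rho>\lambda\Big)\le\frac{C\Gamma}R+\frac{C\Gamma}{c_R\lambda(J+1)}.
\]
Finally, $|\log\rho|\le\rho+\log(1/a)+\log_+(a/\rho)$, and $\theta\log(1/a)\to0$ for fixed $R$. We let $\theta\to0$ and then $R\to\infty$.
\end{proof}

\subsection{Tightness of the controlled solutions}

\begin{proposition}\label{p:tight}
Assume (A). Let $\eps\to0$ along a sequence with $\eps K(\eps)^d\to0$. Let $\rho^\eps$ solve the controlled equation with $g^\eps\in\mathcal A_N$, and let $G^\eps$ be given by \eqref{ctrl}. Then $\E\|G^\eps\|_{L^2(Q_T)}^2$ is bounded, the laws of $\rho^\eps$ are tight on $\cX$, and $\sup_t|\cR_\psi[\rho^\eps,G^\eps](t)|\to0$ in probability for every $\psi$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:entropy}, $\Gamma$ is finite for each $\eps$. Once $\theta\le1$, \eqref{form} and Proposition \ref{p:main}(a) give
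\[
\Gamma\le1+2N+2C\eta\Gamma+2\|k_\eta\|_{L^1(0,T)}.
\]
Choosing $\eta$ small, depending only on $d,T,\rho_0$, we get a bound on $\Gamma$ that is uniform in $\eps$.

Let $n\to\infty$ in \eqref{kin} with $S=Z_n$, using \eqref{err} and $|L_n(Z_n(a))|\le|\log a|$. On the event $\{\log\rho^\eps\in L^1(Q_T)\}$ we obtain
\[
\cR_\psi[\rho^\eps,G^\eps](t)=\frac\theta8\int_0^t\langle\log\rho^\eps,\Delta\psi\rangle+\sqrt\eps\sum_k\int_0^t\langle\sqrt{\rho^\eps}\,\nabla\psi,e_k\rangle\cdot dB^k.
\]
By Proposition \ref{p:main}(c), the probability of this event tends to one and the first term tends to zero. By Bessel's inequality, the martingale has quadratic variation at most $\eps TM\|\nabla\psi\|_\infty^2$. This proves the claim about the residual.

The two time integrals in the definition of $\cR_\psi$ are $\frac12$-H\"older with constant $C_\psi(1+\|G^\eps\|_{L^2(Q_T)})$. This gives the first condition in \eqref{tight}. For the second, we use
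\[
|a-b|\le(1+R)\,|\log(1+a)-\log(1+b)|+(a-R)_++(b-R)_+.
\]
By Proposition \ref{p:main}(a) and (b), for every $R\ge1$,
\[
\E\|\rho^\eps(\cdot,\cdot+y)-\rho^\eps\|_{L^1(Q_T)}\le C_N\big(R(|y|+\sqrt\theta)+R^{1-d'}\big).
\]
We integrate against $\kappa_\ell(y)$ and let $\eps\to0$, $\ell\to\infty$ and $R\to\infty$, in this order.
\end{proof}

\section{Proof of large deviation principles}\label{s:ldp}

\subsection{Sufficiency of the scaling}

\begin{proposition}\label{p:conv}
In the setting of Proposition \ref{p:tight}, suppose that $K(\eps)\to\infty$ and that $g^\eps\to g$ in law in $\mathcal S_N$. Then $\rho^\eps\to\rho^g$ in law in $\cX$.
\end{proposition}

\begin{proof}
The random variables
\[
\Big(\rho^\eps,\ g^\eps,\ \|G^\eps\|_{L^2(Q_T)},\ \big(\sup_t|\cR_{e_k}[\rho^\eps,G^\eps](t)|\big)_k\Big)
\]
are tight, and their last two components are measurable functions of the first two. By Skorokhod's theorem we may assume that, along a subsequence, they converge almost surely. The last component tends to zero. Since $K\to\infty$, we also have $P_Kg^\eps\rightharpoonup g$. By Lemma \ref{l:closure}, the limit of $\rho^\eps$ is a weak solution of \eqref{SK} with control $g$, so it equals $\rho^g$. This identifies the limit law along every subsequence.
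\end{proof}

Theorem \ref{t:2}(1) follows from Theorems \ref{t:BD} and \ref{t:spde} and Propositions \ref{p:skeleton} and \ref{p:conv}.

\subsection{Necessity of the scaling}
An LDP with a good rate function forces the laws to concentrate near the compact zero set of that function. They are then tight along every sequence $\eps\to0$. So Theorem \ref{t:2}(2) follows from the next result.

\begin{proposition}\label{p:sharp}
Assume (A). Along any sequence with $K\to\infty$ and $\theta\ge\theta_0>0$, the laws of $\rho^{\eps,K}$ are not tight on $L^1(Q_T)$.
\end{proposition}

\begin{proof}
Suppose that they are tight, and write $\rho=\rho^{\eps,K}$. Fix $S$ with $S'\in C_c^\infty((0,\infty))$, and put $u=S(\rho)$. Constants may depend on $S$ and $\theta_0$. In particular $(1+\theta)K^2\le C\mu$.

Let $a\in C_c^\infty(\{z\in\R^d:0<|z|<1\})$ be real, even and nonzero, and set $A(x)=\sum_ka(k/K)e^{2\pi ik\cdot x}$. Then $\int A=0$. By Poisson summation,
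\[
|A|+K^{-1}|\nabla A|+K^{-2}|\Delta A|\le C\varpi,
\]
where $\varpi$ is the periodization of $K^d(1+K|x|)^{-d-1}$. Translations are equicontinuous on compact subsets of $L^1(Q_T)$. So tightness implies that, for every bounded Lipschitz $f$,
\[
O_f(t,x):=\int\varpi(y)\,|f(\rho(t,x-y))-f(\rho(t,x))|\,dy\longrightarrow0\quad\text{in }L^2(\Omega\times Q_T).
\]
In particular $A*u\to0$ in this space.

For $0<\nu<1$ let $\phi(r)=\nu\sqrt{\nu^2+r^2}$, so that $|\phi'|\le\nu$ and $0<\phi''\le\phi''(0)=1$. We apply the finite-dimensional It\^o formula to $\int\phi(A*u)$. The drift in \eqref{kin} is then tested against $v=A*\phi'(A*u)$, and
\[
|v|+K^{-1}|\nabla v|+K^{-2}|\Delta v|\le C\nu.
\]
After integration by parts, the diffusion term is bounded by $C\nu(1+\theta)K^2\le C\nu\mu$. The term $\frac\mu2vS''(\rho)\rho$ is bounded by $C\nu\mu$. By \eqref{ent}, the terms containing $q$ and $G$ are bounded in expectation by $C\nu(\mu+K\sqrt\mu)\le C\nu\mu$. The boundary terms are at most $C\nu$. Therefore
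\begin{equation}\label{qv}
\frac\eps\mu\,\E\int_0^T\!\!\int\phi''(A*u)\sum_k\big|A*\big(S'(\rho)\nabla(\sqrt\rho\,e_k)\big)\big|^2\le C\nu.
\end{equation}

We insert \eqref{sigma} and freeze $\Sigma(\rho)$ and $\tilde\Sigma(\rho)$ at the point $x$. This gives
\[
A*\big(S'(\rho)\nabla(\sqrt\rho\,e_k)\big)=\sqrt\rho\,S'(\rho)\,a(k/K)\nabla e_k+r_k,\qquad\eps\sum_k|r_k|^2\le C\mu\,(O_\Sigma+O_{\tilde\Sigma})^2,
\]
where the bound on $r_k$ follows from Minkowski's inequality. Moreover $\eps\sum_ka(k/K)^2|\nabla e_k|^2\ge c\mu$ for large $K$, and $\phi''(A*u)\to1$ in measure. So \eqref{qv} yields $\limsup\E\int_0^T\int\rho S'(\rho)^2\le C\nu$. Since $\nu$ is arbitrary, the choice $S=Z_n$ gives
\[
\E\int_0^T\!\!\int\rho\,\one_{\{2/n\le\rho\le n\}}\longrightarrow0\qquad\text{for every }n.
\]
However, compact subsets of $L^1(Q_T)$ are uniformly integrable and $\int_0^T\int\rho=MT$. For large $n$, tightness therefore bounds the left side below by $MT/2$ along the whole sequence. This is a contradiction.
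\end{proof}

\section{Applications to Coulomb interactions}\label{s:coulomb}

Let $d=2$, and let $V$ be given by \eqref{coulomb}. We use the following results of Ji \cite[Theorem 1.1, Proposition 1.2 and Lemma 2.1]{Ji}.
\begin{enumerate}
\item[(J1)] For all $\eps$ and $K$, equation \eqref{DK} has a pathwise unique kinetic solution. It is a Borel function of the noise, and its shifts by $g\in\mathcal A_N$ solve the controlled equation.
\item[(J2)] On every finite time interval, \eqref{SK} has a unique solution $\rho^g$ with bounded entropy and integrable Fisher information. The map $g\mapsto\rho^g$ is continuous from $\mathcal S_N$ to $L^1(Q_T)$.
\item[(J3)] If $\rho$ has mass $M$ and $\int_0^T\cI(\rho)<\infty$, then $\sqrt\rho\,V*\rho\in L^2(Q_T)$ and $\nabla\cdot(\rho V*\rho)\in L^1(Q_T)$.
\end{enumerate}
The solutions in (J1) have $\int_0^T\cI(\rho)<\infty$ a.s., and $q(\{R\le\xi\le R+1\})\to0$ in probability. So they satisfy Definition \ref{d:kin}. By (J3) and Lemma \ref{l:linear}, the solutions in (J2) are our weak solutions, and they belong to $C([0,T];L^1)$.

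\begin{proof}[Proof of Theorem \ref{t:3}]
\emph{Sufficiency.} For small $r>0$, fix a continuous $\chi_r$ with $\one_{B_r}\le\chi_r\le\one_{B_{2r}}$, where $B_r$ is the ball of radius $r$ about the origin. The quantity $c_r(\rho)=\|\chi_r*\rho\|_\infty$ is continuous under weak convergence of measures. We claim that
\begin{equation}\label{conc}
\int\rho|V*\rho|^2\le C_0c_r(\rho)\|\rho\|_2^2+C_r,
\end{equation}
with $C_0$ independent of $r$. Since $|V(x)|\le C/|x|$, the part of $V$ outside $B_{r/4}$ contributes at most $C_r$. For the rest, tile $\T^2$ by squares $Q$ of side between $r/8$ and $r/4$, and let $Q^*$ be the $r/4$-neighbourhood of $Q$. By the Hardy--Littlewood--Sobolev inequality,
\[
\int_Q\rho\,|(\one_{B_{r/4}}V)*\rho|^2\le C\|\rho\|_{L^2(Q)}\|\rho\|_{L^{4/3}(Q^*)}^2\le C\|\rho\|_{L^1(Q^*)}\|\rho\|_{L^2(Q^*)}^2.
\]
Summing over $Q$ proves \eqref{conc}.

Assume that $\eps K^2\to0$. Let $g^\eps\in\mathcal A_N$ converge in law to $g$, and let $\rho^\eps$ be the controlled solutions. Fix $\eta$ as small as the proofs of Lemma \ref{l:entropy} and Proposition \ref{p:tight} require, and set
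\[
\ft^\eps=T\wedge\inf\{t:C_0c_r(\rho^\eps_t)\ge\eta\}.
\]
Those two proofs use the kernel only through \eqref{form} for this $\eta$ and through the integrability in (J3). By \eqref{conc}, the bound \eqref{form} holds before $\ft^\eps$. The inequalities in these proofs and in Sections \ref{ss:relaxed} and \ref{ss:uniform} hold pathwise up to martingales. By optional stopping, their conclusions remain valid when all time integrals and suprema are restricted to $[0,\ft^\eps]$.

It follows that $(\rho^\eps_{\cdot\wedge\ft^\eps},\one_{[0,\ft^\eps]}\rho^\eps,\ft^\eps,g^\eps)$ is tight in $C([0,T];H^{-2})\times L^1(Q_T)\times[0,T]\times\mathcal S_N$. Let $\ft$ denote the third component of a limit point. We argue as in Proposition \ref{p:conv}, applying Lemma \ref{l:closure} and (J2) on each interval $[0,t]$ with $t<\ft$. The limit point is therefore $(\rho^g_{\cdot\wedge\ft},\one_{[0,\ft]}\rho^g,\ft,g)$. Along the corresponding subsequence, the portmanteau theorem gives
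\[
\PP(\ft<T)\le\limsup_{\eps\to0}\PP(\ft^\eps<T)\le p_r:=\PP\Big(C_0\sup_{t\le T}c_r(\rho^g_t)\ge\eta\Big).
\]
For every bounded continuous $f$ on $L^1(Q_T)$ we conclude that
\[
\limsup_{\eps\to0}|\E f(\rho^\eps)-\E f(\rho^g)|\le4\|f\|_\infty p_r.
\]
Since $\rho^g\in C([0,T];L^1)$, we have $p_r\to0$ as $r\to0$. This proves condition (a) of Theorem \ref{t:BD}, and (J2) gives condition (b).

\emph{Necessity.} The proof of Proposition \ref{p:sharp} used (A) only to bound the terms containing $q$ and $G$. Now $b=V*\rho$ satisfies $\|b\|_1+\|\nabla\cdot b\|_1\le C$, and the terms of \eqref{kin} containing $G$ add up to
\[
\int_0^t\!\!\int\Big(S(\rho)\,b\cdot\nabla\psi+\psi\big(S(\rho)-\rho S'(\rho)\big)\nabla\cdot b\Big).
\]
For $\psi=v$ this is at most $C\nu K\le C\nu\mu$. By (J3), the first assertion of Lemma \ref{l:entropy} still holds. We apply it with $\psi=1$ and a convex $S$ with $S''\in C_c^\infty((0,\infty))$. Then $S(\xi)-\xi S'(\xi)$ is bounded, so $\E\int S''dq\le C_S(1+\mu)$. Hence the term containing $q$ is also at most $C\nu\mu$ in expectation. This gives \eqref{qv}, and the rest of that proof does not involve $V$.
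\end{proof}

\end{document}
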